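\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\U{{\mathbb U}}
\def\G{{\mathcal G}}

\begin{document}

\title{The optimal bound for bendings by transverse cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a finitely additive real transverse cocycle to a geodesic lamination on a closed hyperbolic surface, and let $c<2\arcsin\tanh(L/2)$. We prove that bending by $\beta$ gives a quasiFuchsian representation if $|\beta(k)|\le c$ for all transverse geodesic arcs $k$ shorter than $L$, apart from a set of arcs of small local measure. The exceptional measure allowed depends only on $L$ and $c$, and the bound on $c$ is optimal for every $L$. This strengthens a theorem of \v Sari\'c. For measured laminations we obtain the embedding bound conjectured in the work of Bridgeman, Canary and Yarmola.
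\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a geodesic lamination of $\H^2$, for instance the lift of a lamination on a closed hyperbolic surface $S$. The components of $\H^2\setminus\lambda$ are its \emph{plaques}. Bonahon \cite{Bon} showed how a finitely additive transverse cocycle $\beta$ to a lamination on $S$ bends $\H^2$ into a pleated plane $f_\beta:\H^2\to\H^3$, equivariant under a representation $\pi_1(S)\to PSL_2(\C)$. We determine how large $\beta$ can be on arcs of a given length before $f_\beta$ may fail to be injective at infinity. The answer is the function
\[
c_*(L)=2\arcsin\tanh\frac L2=4\arctan\tanh\frac L4 .
\]

\subsection{Pleating maps along measured laminations}
For a measured lamination $\mu$ on $\H^2$, let $\|\mu\|_L$ be the supremum of the masses of open geodesic arcs of length $L$. Epstein, Marden and Markovic \cite{EMM} proved that $f_\mu$ is a bi-Lipschitz embedding when $\|\mu\|_1\le 0.73$. Bridgeman, Canary and Yarmola \cite[Theorem 4.1]{BCY}, developing unpublished work of Epstein and Jerrard, reached the same conclusion when $\|\mu\|_L<G(L)$, for an explicit function $G$ with $G(1)\approx0.948$. See \cite{BCS} for recent applications of their method.

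A polygon with sides of length $L$ inscribed in a horocycle has exterior angles $c_*(L)$, so no bound beyond $c_*(L)$ is possible \cite{EMM}. The value $c_*(L)$ is recorded in \cite[\S4]{BCY} as the conjectured optimal bound. Note that $c_*(1)\approx0.96076$.

\subsection{Finitely additive cocycles and pleating maps}
Let $\A$ be $\R$ or $\R/2\pi\Z$, and let $|\cdot|$ denote the distance to $0$ in $\A$. An \emph{$\A$-valued transverse cocycle} is a symmetric function $\beta(P,Q)\in\A$ of pairs of plaques such that $\beta(P,Q)=\beta(P,P')+\beta(P',Q)$ whenever the plaque $P'$ meets a geodesic arc from $P$ to $Q$. If $k$ is the geodesic arc joining $x\in P$ to $y\in Q$, we write $\beta(k)=\beta(x,y)=\beta(P,Q)$.

Such a cocycle can have infinite total variation, and it can be large on very short arcs. The results above therefore do not apply to it. \v Sari\'c \cite[Theorem 1.1]{Sa} found a genus independent criterion for injectivity at infinity in terms of a geometric train track carrying $\lambda$. He treated finite laminations, with a view to the work of Kahn and Markovic \cite{KM}, in \cite{Sa2}.

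To recall his criterion, let $l^*$ bound the diameters of the rectangles of the track from above, and let $l_*$ bound the distances between their short sides from below. These short sides are the \emph{ties}. Let $w_*$ and $w^*$ be the least and greatest lengths of ties. He requires that
\begin{enumerate}
\item[(i)] $w^*<e^{-2l^*}\tanh(l_*/2)/8\pi$;
\item[(ii)] $|\beta(k)|<\epsilon w_*$ for every tie $k$;
\item[(iii)] $|\beta(k_p)|<\epsilon$ for all $p\in k$ outside a set of length less than $\delta|k|$, where $k_p$ is the initial subarc of the tie $k$ ending at $p$.
\end{enumerate}
His constants $\epsilon,\delta$ are computed from $l^*$ and $l_*$, and the values tabulated in \cite{Sa} are all below $10^{-12}$.

\subsection{The main result}
Our condition involves no train track. Put
\[
\|\beta\|_L=\sup\{|\beta(x,y)|:d(x,y)<L\}.
\]
As in (iii), we allow exceptions. They are measured by
\[
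\Theta_{L,c}(\beta)=\sup_B\,(\mathrm{area}\times\mathrm{area})\{(x,y):\ x\in B,\ d(x,y)<L,\ |\beta(x,y)|>c\},
\]
where $B$ ranges over discs of radius $1$ in $\H^2$. Thus $\Theta_{L,c}(\beta)=0$ exactly when $\|\beta\|_L\le c$.

\begin{theorem}\label{main}
Let $L>0$ and $0<c<c_*(L)$. If $\A=\R/2\pi\Z$, assume also that $c<2\pi/3$. There are $\delta>0$ and $K\ge1$, depending only on $L$ and $c$, such that the following holds for every geodesic lamination $\lambda$ of zero area in $\H^2$ and every $\A$-valued transverse cocycle $\beta$ to $\lambda$.
\begin{enumerate}
\item[(a)] If $\|\beta\|_L\le c$, then $d(f_\beta x,f_\beta y)\ge d(x,y)/K$ for all $x,y\in\H^2$.
\item[(b)] If $\Theta_{L,c}(\beta)\le\delta$, then $d(f_\beta x,f_\beta y)\ge d(x,y)/K-K$ for all $x,y\in\H^2$.
\end{enumerate}
In both cases $f_\beta$ extends continuously to an injective map $\partial_\infty\H^2\to\partial_\infty\H^3$. If $\lambda$ and $\beta$ are lifted from a closed surface, the associated representation is quasiFuchsian.
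\end{theorem}

Laminations lifted from closed surfaces always have zero area. The bounds on $c$ cannot be improved.

\begin{proposition}\label{sharp}
For every $L>0$ there is a real cocycle on a closed hyperbolic surface of genus two with $\|\beta\|_L=c_*(L)$ whose pleating map is not injective at infinity. There is also an $(\R/2\pi\Z)$-valued one with $\|\beta\|_L=\min\{c_*(L),2\pi/3\}$.
\end{proposition}

For measured laminations we need no assumption on the area, and we obtain the conjectured bound.

\begin{theorem}\label{measured}
If $\mu$ is a measured lamination on $\H^2$ with $\|\mu\|_L<c_*(L)$, then $f_\mu$ is a bi-Lipschitz embedding. The constant depends only on $L$ and $\|\mu\|_L$.
\end{theorem}

Theorem \ref{main} also shows that it suffices for $\beta$ to be small on average.

\begin{corollary}\label{tracks}
Let $\beta$ be an $\A$-valued transverse cocycle on a closed hyperbolic surface. Each of the following conditions implies that bending by $\beta$ is quasiFuchsian.
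\begin{enumerate}
\item[(a)] For every unit disc $B\subset\H^2$ we have $\int_B\int_{B(x,1)}|\beta(x,y)|\,dy\,dx\le\epsilon_0$. Here $\epsilon_0>0$ is universal.
\item[(b)] For every tie $k$ of a geometric train track carrying $\lambda$ we have
\[
|\beta(k)|\le\epsilon_1|k|\qquad\text{and}\qquad\int_k|\beta(k_p)|\,dp\le\epsilon_1|k|.
\]
Here $\epsilon_1>0$ depends only on $l^*$ and $l_*$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $(\R/2\pi\Z)$-valued cocycles, (ii) and (iii) imply (b) once $\epsilon+\pi\delta\le\epsilon_1$. So Corollary \ref{tracks} contains the criterion of \cite{Sa} and shows that (i) is unnecessary. We do not compute the constant $\delta$ of Theorem \ref{main}, nor $\epsilon_0$ and $\epsilon_1$. It is the bound on $c$ that is explicit and optimal.
\end{remark}

\subsection{Outline of the proof}
In \S2 we approximate $f_\beta$ by bendings along finitely many geodesics. In \S3 we fix a point at infinity and follow the dihedral angle that it makes with the bent plane along successive leaves. Following an angle between a last low value and a first high value is the strategy of \cite{BCY}. There the angle is taken along one curve, and its jumps are controlled by the total variation.

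We have no bound on the variation, and two estimates take its place. The first bounds the distance between two leaves using only the monotone envelopes of the bending. The second compares the angle with a weighted average of the previous bending. The weight is chosen to make the comparison exact for the horocyclic polygon.

In \S4 we make the result quantitative by letting the bending parameter be complex. Complex earthquakes are used for a related purpose in \cite{EMM}. We apply Harnack's inequality to a translation length. In \S5 we pass to the limit, discarding plaques on which $\beta$ is exceptional, an idea suggested by the large gaps of \cite{Sa}. Proposition \ref{sharp} and Corollary \ref{tracks} are proved in \S6.

\section{The realizations of transverse cocycles}

This section fixes notation for finite bendings and recalls Bonahon's construction \cite{Bon}, together with the estimates that we need from it.

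We identify $\partial_\infty\H^2$ with $\hat\R\subset\hat\C=\partial_\infty\H^3$. A geodesic $\ell\subset\H^2$ is \emph{co-oriented} if one of its sides is declared to be forward. Its endpoints then divide $\hat\R$ into a forward and a backward arc. Choose $h\in PSL_2(\R)$ taking the forward arc to the negative real axis, and set
\[
\arg_\ell z=\arg h(z)\in(-\pi,\pi],\qquad R_\ell^\alpha(z)=h^{-1}\big(e^{-i\alpha}h(z)\big)\quad(\alpha\in\C).
\]
These do not depend on $h$. The map $R_\ell^\alpha$ is a rotation about $\ell$ for real $\alpha$ and a translation along $\ell$ for imaginary $\alpha$. Reversing the co-orientation inverts it.

\begin{definition}
A \emph{chain} consists of disjoint co-oriented geodesics $\ell_1,\dots,\ell_n$ with decreasing forward half-planes, together with \emph{weights} $b_0,\dots,b_n\in\A$. The weights are attached to the successive complementary regions $S_0,\dots,S_n$, which we call \emph{strips}. We put $\Phi_0=I$ and
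\[
\Phi_j=R_{\ell_1}^{b_1-b_0}\cdots R_{\ell_j}^{b_j-b_{j-1}}.
\]
The chain is \emph{$(L,c)$-admissible} if $|b_j-b_{i-1}|\le c$ whenever $i\le j$ and $d(\ell_i,\ell_j)<L$.
\end{definition}

Fix $x\in\H^2$ and $r_0>0$. Let $\G$ be the compact set of co-oriented geodesics meeting the closed disc of radius $r_0$ about $x$. For $g,g'\in\G$, let $|g-g'|$ be the sum of the two visual angles at $x$ between corresponding endpoints. Let $t(g)$ be the visual angle of the forward arc of $g$.

For the rest of this section, chains lie in $\G$ and have $x\in S_0$. The \emph{width} of the strip $S_j$, for $0<j<n$, is $|\ell_j-\ell_{j+1}|=t(\ell_j)-t(\ell_{j+1})$. The widths add up to at most $\pi$.

\begin{lemma}\label{change}
If the weights of some of the strips $S_1,\dots,S_{n-1}$ are changed arbitrarily, and these strips have total width $w$, then $\Phi_n$ changes by at most $Cw$. Here $C$ depends only on $r_0$, and the matrix norm is normalized at $x$.
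\end{lemma}

\begin{proof}
We have $\Phi_n=R_{\ell_1}^{-b_0}B_1\cdots B_{n-1}R_{\ell_n}^{b_n}$, where $B_j=R_{\ell_j}^{b_j}R_{\ell_{j+1}}^{-b_j}$. As an element of $SL_2(\C)$, the product $R_g^\alpha R_{g'}^{-\alpha}$ is smooth in $(g,g',\alpha)$, is $2\pi$-periodic in $\alpha$, and equals $I$ when $g=g'$. Hence $\|B_j-I\|\le C|\ell_j-\ell_{j+1}|$ for every value of $b_j$. All partial products are therefore bounded, and we may replace the factors one at a time.
\end{proof}

\begin{lemma}\label{area}
Given $r_1,r>0$, there is $C=C(r_0,r_1,r)$ with the following property. If $g,g'$ belong to a chain and $p\in(g\cup g')\cap B(x,r_1)$, then the convex hull of $g\cup g'$ meets $B(p,r)$ in area at least $|g-g'|/C$.
\end{lemma}

\begin{proof}
Say $p\in g$, and use the Klein model centered at $p$, in which $g$ is a diameter. Visual angles at $p$ and at $x$ are comparable, and the chord $g'$ has length bounded below. So one endpoint of $g'$ is at Euclidean distance at least $|g-g'|/C$ from $g$. The triangle with this apex and base $g$ lies in the hull. So does its image under the homothety of ratio $\tanh r$ about $p$, and that image lies in $B(p,r)$.
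\end{proof}

Now let $\lambda$ have zero area. Let $x,y$ lie in distinct plaques $P,Q$, with $d(x,y)\le r_0$. Co-orient the leaves crossing $[x,y]$ towards $y$. For a plaque $P'$ meeting $[x,y]$, put $b(P')=\beta(P,P')$, and let $g^-_{P'}$ and $g^+_{P'}$ be the sides through which $[x,y]$ enters and leaves it. If $P'\ne P,Q$ we call $P'$ \emph{intermediate}, and we call $|g^-_{P'}-g^+_{P'}|$ its width.

Take a finite family $\mathcal P$ of intermediate plaques. Their entry and exit sides, together with $g_P^+$ and $g_Q^-$, form a chain. The strip of a plaque $P'\in\mathcal P\cup\{P,Q\}$ receives the weight $b(P')$. The other strips are called \emph{fillers}.

As $\mathcal P$ exhausts the intermediate plaques, the union of the fillers decreases to a subset of $\lambda$. By Lemma \ref{area} their total width tends to $0$. By Lemma \ref{change}, $\Phi_n$ then converges to a limit $\varphi_{P,Q}$ that does not depend on the weights given to the fillers. With these weights equal to $0$, the limit is Bonahon's product (see also \cite[\S4]{Sa}).

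The independence of the filler weights gives $\varphi_{Q,P}=\varphi_{P,Q}^{-1}$, and $\varphi_{P,Q}=\varphi_{P,P'}\varphi_{P',Q}$ for intermediate $P'$. The last identity follows for all triples, since for any three plaques some plaque lies weakly between each two of them. Fix a plaque $P_0$ and set $f_\beta=\varphi_{P_0,Q}$ on each plaque $Q$. Then
\begin{equation}\label{dist}
d(f_\beta x,f_\beta y)=d(x,\varphi_{P,Q}\,y)=\lim d(x,\Phi_ny)\le d(x,y),
\end{equation}
so $f_\beta$ extends to a $1$-Lipschitz map on $\H^2$. This is the pleating map.

\section{The angle at infinity}

In this section we prove the qualitative statement on which the theorems rest. It is the only step that uses the value of $c_*(L)$.

\begin{proposition}\label{angle}
Consider an $(L,c)$-admissible chain with real weights, where $n\ge1$ and $0<c<c_*(L)$. Then the image under $\Phi_n$ of the closed forward arc of $\ell_n$ is disjoint from the open backward arc of $\ell_1$.
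\end{proposition}

\subsection{The first step in the proof}
Identify the upper half-plane $\U\subset\hat\C$ with $\H^2$ by the isometry that is the identity on $\hat\R$. Put
\[
V(\psi)=\log\tan\Big(\frac\pi4+\frac\psi2\Big),\qquad\text{so that}\qquad V'=\cosh V .
\]
Let $z\in\U$ and $\phi=\arg_\ell z$. The forward arc of $\ell$ has visual angle $2\phi$ at $z$. The signed distance from $\ell$ to $z$, positive on the forward side, is $V(\phi-\pi/2)$. By the first fact and by symmetry, for nonreal $z$ the numbers $\arg_{\ell_j}z$ have a constant sign and strictly decrease in absolute value as $j$ increases.

Take $z_0$ in the open backward arc of $\ell_1$, and put $z_j=\Phi_j^{-1}z_0$. Define
\[
\phi_j^-=\arg_{\ell_j}z_{j-1},\qquad\phi_j^+=\phi_j^-+b_j-b_{j-1}.
\]
Then $\phi_1^-=0$, and $\phi_j^+\equiv\arg_{\ell_j}z_j$ modulo $2\pi$. As long as $|\phi_j^+|<\pi$, the point $z_j$ avoids the closed forward arc of $\ell_j$, and $\phi_{j+1}^-$ is defined. It suffices to show that $|\phi_j^+|\le(\pi+c)/2$ for all $j$.

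Suppose that $q$ is the first index for which this fails. Replacing $b$ by $-b$ if necessary, we may assume that $\phi_q^+>(\pi+c)/2$. Let $p\le q$ be the last index with $\phi_p^-<(\pi-c)/2$. Since $|b_q-b_{q-1}|\le c$, we have $p<q$. For $p\le j<q$ we have $z_j\in\U$ and
\[
\frac{\pi-c}2\le\phi_{j+1}^-<\phi_j^+\le\frac{\pi+c}2 .
\]
Set $\omega_j=b_j-\phi_j^++\pi/2=b_{j-1}-\phi_j^-+\pi/2$. Then $\omega_p<\dots<\omega_q$, and
\begin{equation}\label{cross}
\begin{gathered}
b_{p-1}<\omega_p-\frac c2,\qquad b_q>\omega_q+\frac c2,\\
\omega_{j+1}-\frac c2\le b_j\le\omega_j+\frac c2\qquad(p\le j<q).
\end{gathered}
\end{equation}
For $p\le j<q$ and $\omega\in[\omega_j,\omega_{j+1})$, define the \emph{envelopes}
\[
M(\omega)=\max_{p\le i\le j}b_i,\qquad m(\omega)=\min_{j\le i<q}b_i .
\]
They are nondecreasing, and \eqref{cross} gives
\begin{equation}\label{env}
\omega-\frac c2\le m\le b_j\le M\le\omega+\frac c2 .
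\end{equation}
Since $c<\pi$, we may put $v_M=V(M-\omega)$ and $v_m=V(m-\omega)$. Define
\[
s(\omega)=\frac12\int_{\omega_p}^\omega\big(e^{v_M}+e^{-v_m}\big)\,d\omega,\qquad s_j=s(\omega_j).
\]

\subsection{The distance between two leaves}
The parameter $s$ depends only on the envelopes. Nevertheless it controls distances, however much the weights oscillate between the envelopes.

\begin{lemma}\label{clock}
For $p\le i\le j\le q$ we have $d(\ell_i,\ell_j)\le s_j-s_i$.
\end{lemma}

\begin{proof}
Assume $i<j$, and put $\bar v=(v_M+v_m)/2$ and $\Delta=(v_M-v_m)/2$. Then $ds/d\omega=e^\Delta\cosh\bar v$. The function $\bar v$ has only upward jumps, and between jumps $\bar v'=-\cosh\bar v\cosh\Delta$.

Let $i\le k<j$. As $\omega$ runs over $[\omega_k,\omega_{k+1}]$, move the endpoints of $\ell_k$ to those of $\ell_{k+1}$ at constant angular speeds, as seen from $z_k$. Call the resulting geodesics $\ell(\omega)$. The forward arc of $\ell(\omega)$ has visual half-angle $\pi/2+b_k-\omega$, so $z_k$ is at signed distance $v=V(b_k-\omega)$ from $\ell(\omega)$. The forward arcs are nested and their half-angle decreases at unit speed. Hence the direction from $z_k$ to the midpoint of the forward arc turns at speed at most $1$. This is the direction of the perpendicular to $\ell(\omega)$ through $z_k$.

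Let $\xi(\omega)$ be the point of that perpendicular at signed distance $\bar v$ from $\ell(\omega)$. Put $u=v-\bar v$, so that $|u|\le\Delta$ by \eqref{env}. In polar coordinates about $z_k$ we get $|\xi'|^2\le(u')^2+\sinh^2u$. Moreover
\[
-u'=\cosh(\bar v+u)-\cosh\bar v\cosh\Delta=\sinh\bar v\sinh u-\cosh\bar v\,(\cosh\Delta-\cosh u).
\]
The triangle inequality in $\R^2$ gives
\[
|\xi'|\le\cosh\bar v\,\big(|\sinh u|+\cosh\Delta-\cosh u\big)=\cosh\bar v\,\big(\cosh\Delta-e^{-|u|}\big)\le\cosh\bar v\sinh\Delta .
\]
Thus $|\xi'|\le s'+\bar v'$.

For $i<k<j$, the points $z_{k-1}$ and $z_k$ lie on the same perpendicular to $\ell_k$, because they differ by a rotation about $\ell_k$. So at $\omega_k$ the point $\xi$ jumps along this perpendicular, by exactly the jump of $\bar v$. Filling in the jumps, we obtain a path from a point $\xi_0$ to a point $\xi_1$ of length at most
\[
s_j-s_i+D_j(\xi_1)-D_i(\xi_0),
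\]
where $D_k$ denotes the signed distance from $\ell_k$. The function $D_i$ is $1$-Lipschitz, so $D_i(\xi_1)-D_j(\xi_1)\le s_j-s_i$. Finally, $D_i-D_j\ge d(\ell_i,\ell_j)$ everywhere, as one sees in each of the three regions cut out by $\ell_i$ and $\ell_j$.
\end{proof}

From now on we regard $\omega$, $M$ and $m$ as functions of $s$. Define
\[
Y(s)=b_{p-1}+\frac c2\quad(s<0),\qquad Y(s)=m(s)+\frac c2\quad(0\le s<s_q).
\]
By \eqref{cross} and \eqref{env}, $Y$ is a nondecreasing right-continuous step function. We claim that
\begin{align}
M(s)-\frac c2\le Y(s')&\le m(s)+\frac c2&&(0\le s<s_q,\ \ s-L\le s'\le s),\label{window}\\
\omega_q<Y(s')&\le\omega_q+c&&(s_q-L\le s'<s_q).\label{last}
\end{align}
The upper bounds follow from monotonicity and \eqref{env}. For the lower bound in \eqref{window}, write $M(s)=b_j$ with $p\le j<q$ and $s_j\le s$. Write $Y(s')=b_{i-1}+c/2$ with $p\le i\le q$ and $s_i>s'$. If $i\le j$, then $d(\ell_i,\ell_j)\le s_j-s_i<L$ by Lemma \ref{clock}, and admissibility gives $b_j-b_{i-1}\le c$. If $i>j$, then \eqref{cross} gives $b_j-b_{i-1}\le c+\omega_j-\omega_i<c$. This proves \eqref{window}. The first case, with $j=q$, gives $Y(s')\ge b_q-c/2>\omega_q$, which proves \eqref{last}.

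\subsection{The comparison with an average}
Put $T=\tanh(L/4)$. The hypothesis $c<c_*(L)$ says that $\tan(c/4)<T$. Define
\[
\theta(u)=\frac12+\frac1{2T}\tanh\frac{2u-L}4\qquad(0\le u\le L).
\]
Then $\theta(0)=0$, $\theta(L)=1$ and $\theta'=N(\theta)$, where
\[
N(\theta)=\frac{1-T^2(2\theta-1)^2}{4T}
\]
is positive and concave on $[0,1]$. Consider the continuous function
\[
H(s)=\int_0^L\theta'(u)\,\sin\frac{Y(s-u)-\omega(s)}2\,du\qquad(0\le s\le s_q).
\]

\begin{lemma}\label{barrier}
If $0\le s<s_q$ and $H(s)=0$, then the right derivative $H'_+(s)$ is negative.
\end{lemma}

\begin{proof}
Evaluate $M,m,\omega$ at $s$, and put
\[
\psi=\frac{M+m}2-\omega,\qquad\eta=\frac{M-m}2,\qquad\kappa=c-2\eta\in[0,c].
\]
The function $J(a)=a\cos^2(\psi/2)-a^{-1}\sin^2(\psi/2)$ is strictly increasing for $a>0$. The addition formula for tangents shows that the right derivative of $\omega$ is
\begin{equation}\label{speed}
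\omega'=\frac2{e^{v_M}+e^{-v_m}}=\frac{\cos\psi-\sin\eta}{\cos\eta}=J(a_1),\qquad a_1=\tan\Big(\frac\pi4-\frac\eta2\Big).
\end{equation}

Put $\alpha=\omega-M+c/2$ and $\alpha'=m+c/2-\omega$. These numbers are nonnegative, with $\alpha+\alpha'=\kappa$ and $\alpha'-\alpha=2\psi$. Let $A=\sin(\alpha/2)$ and $B=\sin(\alpha'/2)$. By \eqref{window}, the function
\[
h(s')=\sin\frac{Y(s')-\omega(s)}2\qquad(s-L\le s'\le s)
\]
is nondecreasing and takes values in $[-A,B]$. Let $h_i\ge0$ be its jumps, at the points $\sigma_i\in(s-L,s]$. Then
\begin{align}
H(s)&=h(s-L)+\sum_i\theta(s-\sigma_i)\,h_i,\notag\\
H_+'(s)&=\sum_iN\big(\theta(s-\sigma_i)\big)\,h_i-\frac{\omega'}2\int_0^L\theta'(u)\sqrt{1-h(s-u)^2}\,du.\label{deriv}
\end{align}
If $\kappa=0$, then $h=0$ and $H'_+(s)=-\omega'/2<0$. Assume that $\kappa>0$.

Let $\nu$ be the measure on $[0,1]$ with mass $h_i$ at $\theta(s-\sigma_i)$, mass $h(s-L)+A$ at $1$, and mass $B-h(s)$ at $0$. Its total mass is $A+B$, and its first moment is $H(s)+A=A$. Since $N$ is positive and concave, the sum in \eqref{deriv} is at most
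\[
\int N\,d\nu\le(A+B)\,N\Big(\frac A{A+B}\Big)=\frac{(A+B)^2-T^2(B-A)^2}{4T(A+B)}.
\]
We have $A+B=2\sin(\kappa/4)\cos(\psi/2)$ and $B-A=2\cos(\kappa/4)\sin(\psi/2)$. So the last expression equals
\[
\frac{\sin(\kappa/2)}{2(A+B)}\,J(a_0),\qquad a_0=\frac{\tan(\kappa/4)}T.
\]

Next, the concave function $\sqrt{1-h^2}$ lies above its chord over $[-A,B]$, and $h(s-u)$ has mean $H(s)=0$ for the probability measure $\theta'(u)\,du$. Hence the integral in \eqref{deriv} is at least
\[
\frac{B\cos(\alpha/2)+A\cos(\alpha'/2)}{A+B}=\frac{\sin(\kappa/2)}{A+B}.
\]
Together with \eqref{speed}, these estimates give
\[
H'_+(s)\le\frac{\sin(\kappa/2)}{2(A+B)}\,\big(J(a_0)-J(a_1)\big).
\]
It remains to check that $a_0<a_1$. Write $t_0=\tan(c/4)$ and $t_1=\tan(\eta/2)$, both in $[0,1)$. Then
\[
\tan\frac\kappa4=\frac{t_0-t_1}{1+t_0t_1}\le t_0\,\frac{1-t_1}{1+t_1}=t_0a_1<Ta_1 .
\]
Indeed, after clearing denominators, the two sides of the first inequality differ by $t_1(1-t_0)^2+t_1^2(1-t_0^2)\ge0$.
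\end{proof}

\begin{proof}[End of the proof of Proposition \ref{angle}]
For $-L\le s'<0$ we have $\omega_p-c\le Y(s')<\omega_p$, by \eqref{cross}, \eqref{env} and \eqref{window}. So $H(0)<0$. By \eqref{last}, $H(s_q)>0$. At the last zero of $H$ the right derivative is therefore nonnegative. This contradicts Lemma \ref{barrier}.
\end{proof}

\section{Shear-bend deformations of a chain}

We now turn Proposition \ref{angle} into a lower bound for distances that is independent of the number of leaves. For a chain with real weights and $\zeta\in\C$, let $\Phi_j^\zeta$ be the product $\Phi_j$ formed with the weights $\zeta b_j$.

Let $\zeta=v+iu$. The maps $E_j=\Phi_j^{iu}$ belong to $PSL_2(\R)$. The geodesics $\ell_j'=E_j\ell_j=E_{j-1}\ell_j$ form the \emph{sheared chain}, whose strips are the $E_jS_j$. By induction,
\begin{equation}\label{factor}
\Phi_j^\zeta=\Phi_j'E_j,
\end{equation}
where $\Phi_j'$ is the product for the sheared chain with weights $vb_j$.

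\begin{lemma}\label{shear}
If a chain is $(L,c)$-admissible, then the sheared chain, with the same weights $b_j$, is $(Le^{-c|u|/2},c)$-admissible.
\end{lemma}

\begin{proof}
It suffices to show that $d(\ell_i,\ell_j)\ge L$ implies $d(\ell_i',\ell_j')\ge Le^{-c|u|/2}$. We may take $j>i$ minimal with $d(\ell_i,\ell_j)\ge L$. By admissibility, the weights $b_i,\dots,b_{j-1}$ then lie within $c/2$ of some number $b_*$.

On each strip $S_k$, $i\le k<j$, use Fermi coordinates about the common perpendicular of its sides, or horocyclic coordinates if the sides are asymptotic. The metric becomes $d\rho^2+w_k(\rho)^2dt^2$ on $\R\times[k,k+1]$. Here $w_k$ is a multiple of $\cosh(\rho-\rho_k)$ or of $e^{\pm\rho}$, so $|(\log w_k)'|\le1$. We match the arclength coordinate $\rho$ across the leaves.

For a suitable orientation of $\rho$, the region between $\ell_i'$ and $\ell_j'$ is described in the same way, with $w_k(\rho-u(b_k-b_*))$ in place of $w_k(\rho)$. The two metrics are therefore $e^{c|u|/2}$-bi-Lipschitz equivalent. Both regions are convex, and the claim follows.
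\end{proof}

\begin{proposition}\label{finite}
Let $0<c<c_*(L)$. There is $K=K(L,c)$ such that, for every $(L,c)$-admissible chain with real weights and all $x\in S_0$ and $y\in S_n$,
\[
d(x,\Phi_ny)\ge d(x,y)/K .
\]
If $c<2\pi/3$, the same holds for weights in $\R/2\pi\Z$.
\end{proposition}

\begin{proof}
We first reduce the last assertion to the first. Lift the weights to $\R$ so that $|b_j-b_{j-1}|\le c$. If $d(\ell_i,\ell_j)<L$, induction on $j$ gives $|b_j-b_{i-1}|\le2c<2\pi-c$, and hence $|b_j-b_{i-1}|\le c$. So the lifted chain is admissible.

Now let the weights be real and let $n\ge1$. Let $\iota_x,\iota_y\in PSL_2(\R)$ be the half-turns about $x$ and $y$. Then $\gamma=\iota_y\iota_x$ translates by $2d(x,y)$ along the line through $x$ and $y$. Extend the chain by
\[
\ell_{n+j}=\iota_y\ell_{n+1-j},\quad b_{n+j}=b_{n-j}\quad(1\le j\le n),\qquad\ell_{j+2n}=\gamma\ell_j,\quad b_{j+2n}=b_j .
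\]
We co-orient all these geodesics along that line. They form an infinite chain, because a geodesic not containing a point is disjoint from its image under the half-turn about that point.

The infinite chain is $(L,c)$-admissible. Indeed, the sequence $b_{i-1},\dots,b_j$ runs back and forth through $b_0,\dots,b_n$, turning only at the ends. Unless it begins and ends at the same original index, it contains a subsequence of consecutive terms that runs directly from the first of these indices to the second. The leaves crossed by that subsequence are an isometric copy of consecutive leaves of the original chain. The two extreme ones are at distance at most $d(\ell_i,\ell_j)$.

Put $A(\zeta)=\Phi_{2n}^\zeta\gamma$ and
\[
\Omega=\big\{v+iu:\ c|v|<c_*\big(Le^{-c|u|/2}\big)\big\}.
\]
This is a connected open set containing $0$ and $1$. We claim that $A(\zeta)$ has infinite order for $\zeta\in\Omega$. Suppose that $A(\zeta)^k=I$ with $k\ge1$. By periodicity and \eqref{factor},
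\[
I=\Phi_{2nk}^\zeta\gamma^k=\Phi'_{2nk}E_{2nk}\gamma^k .
\]
The map $E_{2nk}\gamma^k$ takes the open backward arc of $\ell_1=\ell_1'$ to that of $\ell'_{2nk+1}$. This arc meets the closed forward arc of $\ell'_{2nk}$. Applying $\Phi'_{2nk}$, we contradict Proposition \ref{angle}, which applies to the sheared chain with weights $vb_j$ by Lemma \ref{shear}.

The function $\operatorname{tr}^2A(\zeta)$ is holomorphic and exceeds $4$ at $\zeta=0$. If it took a value in $[0,4]$ on $\Omega$, it would be an open map, and some $A(\zeta)$ would be elliptic of finite order. So $A(\zeta)$ is loxodromic throughout $\Omega$. Its translation length $\tau(\zeta)$ is twice the logarithm of the modulus of the larger eigenvalue, and is thus a positive harmonic function. By Harnack's inequality,
\[
\tau(1)\ge\tau(0)/K=2d(x,y)/K,
\]
where $K$ depends only on $\Omega$.

Finally, let $\bar\Phi_n$ be the conjugate of $\Phi_n$ by the reflection of $\H^3$ in $\H^2$. The definition of the extended chain gives $\Phi_n^{-1}\Phi_{2n}=\iota_y\bar\Phi_n^{-1}\iota_y$. Since $\gamma x=\iota_yx$, we obtain
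\[
d(\Phi_ny,A(1)x)=d(y,\bar\Phi_n^{-1}x)=d(\Phi_ny,x).
\]
Therefore $\tau(1)\le d(x,A(1)x)\le2d(x,\Phi_ny)$.
\end{proof}

\section{Injectivity on the boundary}

In this section we deduce Theorems \ref{main} and \ref{measured} from Proposition \ref{finite}. Fix $L'<L$ and $c'>c$ with $c'<c_*(L')$, and with $c'<2\pi/3$ if $\A=\R/2\pi\Z$. Put $K_0=K(L',c')$. We keep the notation of \S2, and we use that the distance between two geodesics is uniformly continuous on $\G\times\G$. In Theorem \ref{main} it suffices, by continuity, to treat points $x,y$ in distinct plaques $P,Q$.

\subsection{Proof of Theorem \ref{main}(a)}
List $\mathcal P\cup\{P,Q\}$ in order as $P_0,\dots,P_n$, and give each filler the weight of the preceding strip. We are left with the chain $\ell_j=g^-_{P_j}$, with weights $b(P_j)$. When $\mathcal P$ is large, each $\ell_i$ is uniformly close to $g^+_{P_{i-1}}$. So $d(\ell_i,\ell_j)<L'$ implies $d(P_{i-1},P_j)<L$, and the chain is $(L',c)$-admissible. Proposition \ref{finite} and \eqref{dist} give $d(f_\beta x,f_\beta y)\ge d(x,y)/K_0$. \qed

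\subsection{Proof of Theorem \ref{measured}}
Take $c$ with $\|\mu\|_L<c<c_*(L)$, and let $x,y$ not lie on a common leaf. Partition the open arc $(x,y)$ into intervals, and let $I_1,\dots,I_n$ be those of positive mass. Choose a leaf $\ell_j$ meeting $I_j$, and put $b_j=\mu(I_1)+\dots+\mu(I_j)$ and $b_0=0$. By the construction of $f_\mu$ in \cite[Chapter 3]{EM}, $d(x,\Phi_ny)\to d(f_\mu x,f_\mu y)$ as the mesh tends to $0$.

Leaves depend continuously on their intersections with $[x,y]$. Hence, for small mesh, $d(\ell_i,\ell_j)<L'$ implies that the first leaf meeting $\bar I_i$ and the last leaf meeting $\bar I_j$ are at distance less than $L$. One open arc of length $L$ then crosses these two leaves and all those separating them, so $b_j-b_{i-1}\le c$. Proposition \ref{finite} now gives $d(f_\mu x,f_\mu y)\ge d(x,y)/K_0$. Also $f_\mu$ is $1$-Lipschitz and is isometric on leaves. \qed

\subsection{Discarding the exceptional plaques}
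The next lemma gives the estimate of part (b) on a fixed scale. Its two constants $K_0$ and $5$ do not depend on that scale.

\begin{lemma}\label{local}
For every $r_0>0$ there is $\delta=\delta(L,c,r_0)>0$ such that $\Theta_{L,c}(\beta)\le\delta$ implies
\[
d(f_\beta x,f_\beta y)\ge d(x,y)/K_0-5\qquad\text{whenever }d(x,y)\le r_0 .
\]
\end{lemma}

\begin{proof}
All constants below depend only on $L,c,r_0$. Put $r=\min\{1/4,(L-L')/5\}$. The pairs $g,h\in\G$ with $d(g,h)\le L'$ form a compact set. So there are $\rho,r_1>0$ such that every such pair has points $p,q\in B(x,r_1)$ with the following properties:
\begin{itemize}
\item $d(p,q)<L-4r$;
\item every geodesic of $\G$ within $2\rho$ of $g$ meets $B(p,r)$;
\item every geodesic of $\G$ within $2\rho$ of $h$ meets $B(q,r)$.
\end{itemize}
By Lemma \ref{change}, we may also assume that changing the weights on strips of total width at most $\rho$ moves $\Phi_ny$ by at most $1/2$.

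\emph{Good plaques.} Sort the intermediate plaques $P'$ into classes according to the integer parts of $t(g_{P'}^-)/\rho$ and $t(g_{P'}^+)/\rho$. There are at most $n_1=(\pi/\rho+1)^2$ classes. If $\A=\R$, a \emph{test set} is a closed half-line, and we put $n_2=2$. If $\A=\R/2\pi\Z$, the test sets are the $n_2$ members of a fixed partition into arcs of length at most $(c'-c)/2$. In either case, two values at distance more than $c'$ lie in test sets at distance more than $c$.

Put $w_0=\rho/(3n_1n_2)$. Call an intermediate plaque $P'$ \emph{good} if, for every test set $I$ containing $b(P')$, the plaques of its class with weight in $I$ have total width at least $w_0$. The other intermediate plaques have total width at most $n_1n_2w_0=\rho/3$. For $\A=\R$ this uses that the half-lines pointing in one direction are nested. Call $P$ good if $d(x,g_P^+)\ge1$, and call $Q$ good if $d(y,g_Q^-)\ge1$.

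\emph{Claim.} For small $\delta$ the following holds. If $P'$ and $P''$ are good, $P'$ precedes $P''$, and some $g\in\G$ satisfies $|g-g^+_{P'}|<\rho$ and $d(g,g^-_{P''})<L'$, then $|b(P'')-b(P')|\le c'$.

Suppose not. Choose test sets $I'\ni b(P')$ and $I''\ni b(P'')$ at distance more than $c$. Take the points $p,q$ associated with $g$ and $h=g^-_{P''}$. If $P'$ is intermediate, the exit sides of all plaques in its class lie within $2\rho$ of $g$, so they meet $B(p,r)$. A plaque contains the interior of the convex hull of any two of its sides. By Lemma \ref{area}, the plaques of this class with weight in $I'$ cover area at least $w_0/C$ in $B(p,2r)$.

If $P'=P$, then $P$ contains the interior of the triangle with base $g_P^+$ and apex $x$. This triangle has height at least $1$, so by compactness it meets $B(p,2r)$ in an area bounded below. The same arguments apply to $P''$ and $q$.

We obtain subsets of $B(p,2r)$ and $B(q,2r)$, each of area at least some constant $a>0$, which lie in plaques meeting $[x,y]$ with weights in $I'$ and $I''$ respectively. Every pair $(x',y')$ in their product has $d(x',y')<L$ and $|\beta(x',y')|>c$. Thus $\Theta_{L,c}(\beta)\ge a^2$. The claim follows if we take $\delta<a^2$.

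\emph{The modified chain.} Take $\mathcal P$ so large that the fillers have total width less than $\rho/3$ and $d(\Phi_ny,\varphi_{P,Q}\,y)\le1/2$. Call a strip good if it is the strip of a good plaque in $\mathcal P\cup\{P,Q\}$. Give every other strip the weight of the last good strip before it, or of the first good strip if none precedes it. If there is no good strip, give all strips weight $0$.

The changes on interior strips move $\Phi_ny$ by at most $1/2$. If $b_0$ is changed, then $\Phi_n$ is multiplied on the left by a rotation about a geodesic within distance $1$ of $x$. This changes $d(x,\Phi_ny)$ by at most $2$, and the same is true of a change of $b_n$. So the new value of $d(x,\Phi_ny)$ is within $5$ of $d(f_\beta x,f_\beta y)$.

Let $P_0,\dots,P_k$ be the plaques of the good strips, in order. The new product $\Phi_n$ is that of the chain $\ell_j=g^-_{P_j}$, $1\le j\le k$, with weights $b(P_j)$. We have $|\ell_i-g^+_{P_{i-1}}|<\rho$, since only fillers and intermediate plaques that are not good lie between these two leaves. By the claim, this chain is $(L',c')$-admissible. Proposition \ref{finite} completes the proof.
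\end{proof}

\subsection{The end of the proof}
We use the local-to-global principle for quasi-geodesics \cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP} in the following form. Given $K_0$, there are $r_0$ and $K$ such that a $1$-Lipschitz path $\sigma:\R\to\H^3$ with
\[
d(\sigma(s),\sigma(t))\ge|s-t|/K_0-5\qquad\text{for }|s-t|\le r_0
\]
satisfies $d(\sigma(s),\sigma(t))\ge|s-t|/K-K$ for all $s,t$. Take $\delta$ from Lemma \ref{local} for this $r_0$, and apply the principle to the image of each geodesic of $\H^2$. This proves (b).

In both cases $f_\beta$ is a continuous quasi-isometric embedding, so it extends continuously and injectively to the boundary. For a closed surface, the orbit map of the representation is then a quasi-isometric embedding as well. Hence the representation is discrete and faithful, and its limit set is the Jordan curve $f_\beta(\partial_\infty\H^2)$. This proves Theorem \ref{main}. \qed

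\section{Sharpness and train tracks}

We first realize the horocyclic example of \cite{EMM} on a closed surface. We then relate our hypothesis to the train tracks of \cite{Sa}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Take a hyperbolic pair of pants whose three seams have length $L$. Every essential arc in it has length at least $L$. This is clear for arcs joining different cuffs. An essential arc from a cuff to itself crosses the opposite seam, and every point of that seam is within $L/2$ of one of the other two cuffs. Such a point is at least $L/2$ from the first cuff.

Glue two cuffs to form a closed geodesic $C$, in such a way that the seam between them closes up to a geodesic $\gamma$ of length $L$. Double along the third cuff. On the resulting surface of genus two, distinct lifts of $C$ are at distance at least $L$. Let $\beta$ be the mass $c$ on $C$, so that $\|\beta\|_L=c$. One may complete $C$ to a maximal lamination without changing $f_\beta$.

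The holonomy of $\gamma$ is the product of a translation by $L$ and a rotation by $c$ about a geodesic orthogonal to its axis. Its trace is $\pm2\cosh(L/2)\cos(c/2)$. For $c=c_*(L)$ it is parabolic, and both ends of a lift of $\gamma$ are mapped to its fixed point. This proves the first assertion, and the second when $c_*(L)\le2\pi/3$.

If $c_*(L)>2\pi/3$, use the example for the length $L_0$ with $c_*(L_0)=2\pi/3$. Modulo $2\pi$, this cocycle takes only the values $0$ and $\pm2\pi/3$, so $\|\beta\|_L=2\pi/3$.
\end{proof}

For values of $c$ arbitrarily close to $c_*(L)$ from above, the holonomy of $\gamma$ has finite order, and $f_\beta$ is not injective even on $\H^2$. So $c_*(L)$ is also the optimal bound for embeddedness.

\begin{proof}[Proof of Corollary \ref{tracks}]
Write $\|\beta\|_{\rm av}$ for the supremum over $B$ of the integral in (a). By Chebyshev's inequality, $\Theta_{1,1/2}(\beta)\le2\|\beta\|_{\rm av}$. Since $1/2<c_*(1)$, part (a) follows from Theorem \ref{main}.

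For (b) we recall the properties of a geometric train track \cite[\S2]{Sa}. Its rectangles are geodesic quadrilaterals with disjoint interiors and with angles in $[\pi/4,3\pi/4]$, and they cover $\lambda$. Their long sides lie in plaques, and the leaves run from one short side to the other. Below, $C$ depends only on $l^*$ and $l_*$.

Let $E$ be a lifted rectangle and let $k_E$ be the longer of its short sides. The triangle spanned by $k_E$ and an adjacent long side shows that $|k_E|\le C\,\mathrm{area}(E)$. For $p\in E\setminus\lambda$, let $u_E(p)$ be the absolute value of $\beta$ on an arc in $E$ from a fixed long side to $p$.

On the two components of $E\setminus\lambda$ containing the long sides, $u_E\le\epsilon_1|k_E|$. On a short side $k$ we have $u_E(p)\le|\beta(k_p)|+|\beta(k)|$. A component of $E\setminus\lambda$ between two leaves, meeting $k_E$ in a gap $I$, has area at most $C|I|$. This is because disjoint geodesics passing within $|I|$ of each other remain $C|I|$-close over a bounded length. The hypothesis therefore gives
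\begin{equation}\label{rect}
\int_{\partial E}u_E\,ds+\int_Eu_E\,dA\le C\epsilon_1|k_E|\le C\epsilon_1\,\mathrm{area}(E).
\end{equation}

For almost every pair $(x,y)$, additivity gives
\[
|\beta(x,y)|\le\sum_E\big(u_E(p_E)+u_E(q_E)\big),\qquad[p_E,q_E]=[x,y]\cap E,
\]
where the sum is over the rectangles that meet $[x,y]$. Each of $p_E,q_E$ is $x$, $y$, or a point of $\partial E$. By Crofton's formula, the pairs with $x\in B$ and $d(x,y)<1$ for which $[x,y]$ meets a given arc have measure at most a constant times the length of that arc. Integrating and using \eqref{rect}, we find that the integral in (a) is at most $C\epsilon_1\sum_E\mathrm{area}(E)$. The rectangles involved lie in a disc of radius $2+l^*$. Hence $\|\beta\|_{\rm av}\le C\epsilon_1$, and (a) applies when $\epsilon_1$ is small.
\end{proof}

\end{document}
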